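\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\baselineskip 14pt
\title[Strong divergence and the Hilbert transform]{Strong divergence of sampling approximations to the Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a conjecture of Boche and Pohl: for every linear method which approximates the Hilbert transform through a uniformly convergent sampling series, there is a continuous function with continuous conjugate whose approximations tend to infinity in norm along the full sequence. For methods of polynomial cost and accuracy, we show that every rate $o(\log N)$ is attained at all large indices $N$, which is best possible. We also show that the conclusion fails if either linearity or the convergence of the sampling series is given up.
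\end{abstract}

\maketitle
{\small \tableofcontents}

\section{Introduction}

\subsection{Strong divergence}
A basic question of approximation theory is how much of a continuous function can be recovered from finitely many of its values. Faber \cite{Fa} proved that, for any choice of nodes, the Lagrange interpolation operators $L_N$ satisfy
\begin{equation}\label{weak}
\limsup_{N\to\infty}\|L_Nf\|_\infty=\infty
\end{equation}
for some continuous $f$. By the Banach--Steinhaus theorem \cite{BS}, a statement like \eqref{weak} holds for any sequence of operators with unbounded norms. However, it only says that the approximation is bad for infinitely many $N$, and leaves room for a convergent subsequence chosen according to $f$. If the upper limit can be replaced by a limit, so that the approximation is bad for all large $N$, the sequence is said to \emph{diverge strongly}. This property does not follow from the growth of the norms. Its study goes back to the work of Erd\H{o}s \cite{Er} on interpolation at the Chebyshev nodes; for sampling series of bandlimited functions, see Boche \& Farrell \cite{BF} and Boche \& M\"onich \cite{BM}.

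This paper deals with strong divergence for the Hilbert transform. Let $\T=\mathbb{R}/2\pi\mathbb{Z}$, and let
$$Hf(x)=\tilde f(x)=\frac1{2\pi}\,\mathrm{p.v.}\!\int_{\T}f(y)\cot\frac{x-y}2\,dy$$
be the Hilbert transform, or conjugate function, of $f$. Uniform approximation of $\tilde f$ by continuous functions makes sense on the Banach space
$$\B=\big\{f\in C(\T)\colon \tilde f\in C(\T)\big\},\qquad \|f\|_{\B}=\max\big\{\|f\|_\infty,\|\tilde f\|_\infty\big\}.$$
Boche \& Pohl \cite{BP} considered sequences of linear operators $H_N\colon\B\to C(\T)$ with the following three properties.
\begin{itemize}
\item[(A)] For each $N$ there is a finite set $Z_N\subset\T$ such that $H_Nf$ depends only on the restriction of $f$ to $Z_N$.
\item[(B)] $\|H_Nf-\tilde f\|_\infty\to0$ for all $f$ in a dense subset of $\B$, such as $C^\infty(\T)$.
\item[(C)] There are maps $A_N\colon\B\to\B$ such that $H_N=HA_N$ and $\|A_Nf-f\|_\infty\to0$ for every $f\in\B$.
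\end{itemize}
Thus one first reconstructs $f$ from its samples by any uniformly convergent process, for instance by piecewise linear interpolation or by discrete Fej\'er or de la Vall\'ee Poussin means, and then takes the Hilbert transform of the reconstruction.

Boche \& Pohl conjectured that every such sequence diverges strongly. They proved this for the sampled conjugate Fej\'er means. For a general sequence, they found functions $f$ for which $\|H_Nf\|_\infty$ exceeds any given bound on arbitrarily long blocks of consecutive indices. To our knowledge the conjecture has remained open. We confirm it, and property (B) turns out to be unnecessary.

\begin{thm}\label{T1}
Let $\{H_N\}$ be a sequence of linear operators satisfying {\rm(A)} and {\rm(C)}. Then there exists $f\in\B$ such that
$$\lim_{N\to\infty}\|H_Nf\|_\infty=\infty.$$
\end{thm}

All function spaces below are real. The complex version of Theorem \ref{T1} follows by applying the real one to the operators $f\mapsto\operatorname{Re}H_Nf$.

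The divergence can be made to take place on every arc and in both directions.

\begin{thm}\label{T2}
Under the assumptions of Theorem \ref{T1}, there is a dense set of functions $f\in\B$ such that, for every closed arc $I$ of positive length,
$$\lim_{N\to\infty}\max_{x\in I}H_Nf(x)=+\infty,\qquad \lim_{N\to\infty}\min_{x\in I}H_Nf(x)=-\infty.$$
\end{thm}

Both theorems come from a principle in which the Hilbert transform plays no part. Let $\Omega$ be a compact metric space. We call a sequence of maps $A_N\colon C(\Omega)\to C(\Omega)$, linear or not, a \emph{stable sampling process} if
\begin{itemize}
\item[(i)] for each $N$ and $g$ there is a finite set $Z_N(g)\subset\Omega$ such that $A_Nf=A_Ng$ whenever $f=g$ on $Z_N(g)$;
\item[(ii)] there is a constant $\Lambda$ such that $\|A_Nf-A_Ng\|_\infty\le\Lambda\|f-g\|_\infty$ for all $N,f,g$;
\item[(iii)] $\|A_Ng-g\|_\infty\to0$ for every $g\in C(\Omega)$.
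\end{itemize}
We call a Banach space $X\subseteq C(\Omega)$ with $\|\cdot\|_\infty\le\|\cdot\|_X$ \emph{interpolating} if there is a constant $\kappa$ with the following property: for every $g\in C(\Omega)$ and every finite set $F\subset\Omega$, some $s\in X$ satisfies
$$s=g\ \text{ on }F,\qquad \|s\|_X\le\kappa\|g\|_\infty.$$
The next theorem says that, up to a term which tends to zero in $X$, the error $A_Nf-f$ can be given any prescribed shape $u$, with any prescribed precision, for all large $N$.

\begin{thm}\label{T3}
Let $\{A_N\}$ be a stable sampling process and $X$ an interpolating space on $\Omega$. Let $u\in C(\Omega)$, and let $\omega\colon(0,1]\to(0,\infty)$ be non-decreasing. Then there is a dense set of $f\in X$ for which one can find $t_N\in(0,1]$ and $b_N\in X$ with $t_N\to0$, $\|b_N-f\|_X\to0$ and
\begin{equation}\label{shape}
\|A_Nf-b_N-t_Nu\|_\infty\le\omega(t_N)\quad\text{for all large }N.
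\end{equation}
\end{thm}

Some comments on these results are in order.
\begin{itemize}
\item If (B) holds as well, the functions with $\liminf_N\|H_Nf-\tilde f\|_\infty=0$ form a dense $G_\delta$ subset of $\B$. The functions in Theorems \ref{T1} and \ref{T2} therefore form a meagre set, and cannot be obtained as generic elements of $\B$.

\medskip

\item As in the classical gliding hump method, we modify a function infinitely often while keeping the samples that have already been read. The difficulty lies in the indices $N$ at which a modification is visible to $A_N$ but is not yet reproduced by it. We control them by making each modification much smaller than the precision required in \eqref{shape}, so that (ii) alone suffices at these indices.

\medskip

\item In Theorem \ref{T3} the sampling points may be chosen adaptively, according to the values read before.
\end{itemize}

With the convention $\|g\|_X=\infty$ for $g\notin X$, Theorem \ref{T3} gives the following.

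\begin{cor}\label{Cor}
Let $\{A_N\}$ be a stable sampling process and $X\ne C(\Omega)$ an interpolating space. Then $\|A_Nf\|_X\to\infty$ for a dense set of $f\in X$.
\end{cor}

Besides $\B$, this applies to the space $\mathcal U$ of functions whose Fourier partial sums $S_nf$ converge uniformly, with the norm $\sup_n\|S_nf\|_\infty$ (see Lemma \ref{Linterp}).

\subsection{Rate of divergence and sharpness of the assumptions}
No rate can be asserted in Theorem \ref{T1}, because a method may repeat each of its operators many times. So let us consider methods of polynomial cost and accuracy. We denote by $\Lip(g)$ the Lipschitz constant of $g$, and put $\|g\|_{\Lip}=\|g\|_\infty+\Lip(g)$.
\begin{itemize}
\item[(D)] There are $a\in\mathbb N$ and $c>0$ such that, for all $N$ and all Lipschitz functions $g$,
$$\#Z_N\le cN^a,\qquad \|A_Ng-g\|_\infty\le cN^{-1/a}\|g\|_{\Lip}.$$
\end{itemize}
No separation of the sampling points is required.

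\begin{thm}\label{T4}
Let $\{H_N\}$ be a sequence of linear operators satisfying {\rm(A)}, {\rm(C)} and {\rm(D)}.

{\rm(1)} For every sequence of positive numbers $\varepsilon_N\to0$, there exists $f\in\B$ such that
$$\|H_Nf\|_\infty\ge\varepsilon_N\log N\quad\text{for all large }N.$$

{\rm(2)} If the range of $H_N$ consists of trigonometric polynomials of degree at most $cN^a$, then $\|H_Nf\|_\infty=o(\log N)$ for every $f\in\B$.
\end{thm}

Both parts apply, for example, to the sampled conjugate Fej\'er means.

Lastly, neither linearity nor (C) can be removed from Theorem \ref{T1}, even in the presence of (B). This should be compared with \cite{BP18}, where it is shown that nonlinear methods bring no gain when one asks for convergence of the full sequence.

\begin{thm}\label{T5}
There are sequences $\{H_N\}$ of each of the following two kinds such that
\begin{equation}\label{good}
\liminf_{N\to\infty}\|H_Nf-\tilde f\|_\infty=0\quad\text{for every }f\in\B\colon
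\end{equation}

{\rm(1)} linear operators satisfying {\rm(A)} and {\rm(B)};

{\rm(2)} nonlinear maps satisfying {\rm(A)}, {\rm(B)} and {\rm(C)}.

\noindent In both cases, the convergence in {\rm(B)} holds for all H\"older continuous functions.
\end{thm}

\section{Preliminaries}

\subsection{Estimates for conjugate functions}
We use standard facts on Fourier series from \cite{Z}. In particular, $H$ is bounded on $L^2(\T)$, and H\"older continuous functions belong to $\B$. The Fej\'er mean of degree $n-1$ is denoted by $\sigma_n$. It commutes with $H$ and has norm one on $C(\T)$, and $\sigma_nf\to f$ in $\B$ for every $f\in\B$.

\begin{lem}\label{Llog}
If $v$ is Lipschitz and $0<h\le1$, then
$$\|\tilde v\|_\infty\le h\Lip(v)+\|v\|_\infty\log(\pi/h).$$
\end{lem}

\begin{proof}
Since $0\le\cot(y/2)\le2/y$ on $(0,\pi]$, we have
$$|\tilde v(x)|\le\frac1\pi\int_0^\pi|v(x-y)-v(x+y)|\frac{dy}y.$$
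Bound the difference by $2y\Lip(v)$ for $y\le h$, and by $2\|v\|_\infty$ for $y>h$.
\end{proof}

For $x\in\T$ and $n\in\mathbb N$, define a linear functional on $C(\T)$ by
$$J_{x,n}(v)=\int_{1/n^2}^{1/n}\big(v(x+y)-v(x-y)\big)\frac{dy}y.$$
Clearly
\begin{equation}\label{Jtriv}
|J_{x,n}(v)|\le2\|v\|_\infty\log n.
\end{equation}
On $\B$, the classical estimate for truncated Hilbert transforms gives a bound independent of $n$. We include its short proof.

\begin{lem}\label{LJ}
For $v\in\B$, we have $|J_{x,n}(v)|\le24\|v\|_{\B}$.
\end{lem}

\begin{proof}
We have
$$\sigma_n\tilde v(x)=-\frac1\pi\int_0^\pi\big(v(x+y)-v(x-y)\big)\tilde K_n(y)\,dy,$$
where
$$\tilde K_n(y)=\sum_{j=1}^{n-1}\Big(1-\frac jn\Big)\sin jy=\frac12\cot\frac y2-\frac{\sin ny}{4n\sin^2(y/2)}.$$
On $(0,\pi]$ the first expression gives $|\tilde K_n(y)|\le n/2$, and the second gives
$$\Big|\tilde K_n(y)-\frac1y\Big|\le\frac1\pi+\frac{\pi^2}{4ny^2}.$$
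Using the former bound on $(0,1/n]$ and the latter on $(1/n,\pi]$, we get
$$\Big|\int_{1/n}^\pi\big(v(x+y)-v(x-y)\big)\frac{dy}y\Big|\le\pi\|\tilde v\|_\infty+2\|v\|_\infty\Big(\frac12+1+\frac{\pi^2}4\Big)\le12\|v\|_{\B}.$$
Apply this with $n$ and with $n^2$, and subtract.
\end{proof}

\subsection{Interpolation on finite sets}
For $\B$, the next lemma is a special case of the Rudin--Carleson theorem \cite{Ca,Ru}. Interpolation of this kind also underlies the divergence results of \cite{BP}.

\begin{lem}\label{Linterp}
The spaces $\B$ and $\mathcal U$ are interpolating.
\end{lem}

\begin{proof}
Write $|x|$ for the distance from $x$ to $0$ in $\T$, and for $0<w<1$ put $\Delta_w(x)=\max\{0,1-|x|/w\}$. The Fourier coefficients of $\Delta_w$ are nonnegative and have sum one. Thus $\Delta_w\in\B\cap\mathcal U$, and $\|T\Delta_w\|_\infty\le1$ when $T$ is the identity, $H$, or any $S_n$. Away from $0$, the kernels of these operators are bounded by a constant multiple of $1/|x|$. Hence
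$$|T\Delta_w(x)|\le Cw/|x|\quad\text{for }|x|\ge2w,$$
with an absolute constant $C$.

Let $F$ consist of $m$ points at mutual distances at least $d$, where $0<d\le\pi$. Take $w=d/(4m)$ and $s=\sum_{z\in F}g(z)\Delta_w(\cdot-z)$. Then $s=g$ on $F$. Any $x$ is at distance at least $d/2$ from all but at most one point of $F$, so that
$$|Ts(x)|\le(1+2Cmw/d)\|g\|_\infty=(1+C/2)\|g\|_\infty.\qedhere$$
\end{proof}

For Theorem \ref{T4} we need a substitute whose Lipschitz constant does not depend on the spacing of $F$. It is a quantitative form of Fatou's construction of peak functions (see \cite[Chapter 6]{Ho}).

\begin{lem}\label{Lpeak}
Let $m\ge2$ be an integer and let $F\subset\T$ have at most $m$ points. There is a function $\chi\colon\T\to[0,1]$ such that $\chi=1$ on $F$, $\Lip(\chi)\le2m^5$, and
\begin{equation}\label{peak}
|H(\varphi\chi)(x)|\le7|\varphi(x)|+\frac{4\Lip(\varphi)}m
\end{equation}
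for every Lipschitz function $\varphi$ and every $x\in\T$.
\end{lem}

\begin{proof}
Put $r=1-m^{-3}$, and for $|\zeta|\le1$ define
$$h(\zeta)=\sum_{z\in F}\frac{m^{-2}}{1-r\zeta e^{-iz}},\qquad G=\frac h{1+h}=1-\frac1{1+h}.$$
Each term of $h$ has positive real part. Hence $G$ is holomorphic near the closed unit disc, and on that disc
$$|G|\le1,\qquad 0\le\operatorname{Re}G\le1,\qquad |G'|\le|h'|\le m^5.$$
Moreover $G(0)\in[0,1/m]$. So the function $\chi_0(x)=\operatorname{Re}G(e^{ix})$ has mean value at most $1/m$, and its conjugate $\operatorname{Im}G(e^{ix})$ is bounded by one. For $z\in F$ we have $\operatorname{Re}h(e^{iz})\ge m$, whence $\chi_0(z)\ge m/(m+1)$.

Let $\chi=\min\{1,(1+1/m)\chi_0\}$. Then $\chi=1$ on $F$, $\Lip(\chi)\le2m^5$, and the mean value of $\chi$ is at most $2/m$. Since $0\le\chi-\chi_0\le1/m$ and $\Lip(\chi-\chi_0)\le3m^5$, Lemma \ref{Llog}, used with the parameter $m^{-5}$, gives
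$$\|\tilde\chi\|_\infty\le1+3+\frac{\log(\pi m^5)}m\le7.$$
Finally,
$$|H(\varphi\chi)(x)-\varphi(x)\tilde\chi(x)|\le\frac1{2\pi}\int_{\T}|\varphi(y)-\varphi(x)|\,\Big|\cot\frac{x-y}2\Big|\,\chi(y)\,dy\le\frac{4\Lip(\varphi)}m,$$
and \eqref{peak} follows.
\end{proof}

\subsection{Stability of the sampling series}
Property (C) determines $A_Nf$ only up to an additive constant. We fix this constant as follows.

\begin{lem}\label{Lstable}
Let $\{H_N\}$ be linear and satisfy {\rm(A)} and {\rm(C)}. After adding the point $0$ to each $Z_N$, one can choose the maps in {\rm(C)} in the form
\begin{equation}\label{series}
A_Nf=\sum_{z\in Z_N}f(z)\,a_{N,z},\qquad a_{N,z}\in\B,
\end{equation}
and this formula defines a stable sampling process on $\T$. Property {\rm(D)}, if it holds, is preserved with a larger constant $c$.
\end{lem}

\begin{proof}
Replace $A_Nf$ by $A_Nf-(A_Nf)(0)+f(0)$. This does not change $HA_Nf$, and at most doubles $\|A_Nf-f\|_\infty$. An element of $\B$ is determined by its conjugate and its value at $0$. For the new $A_Nf$ these are $H_Nf$ and $f(0)$. Hence $A_N$ is linear and depends only on the values of $f$ on the enlarged set $Z_N$, which gives \eqref{series} and (i).

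By the Banach--Steinhaus theorem, there is $M$ such that $\|A_Ns\|_\infty\le M\|s\|_{\B}$ for all $N$ and $s\in\B$. Given $g\in C(\T)$, Lemma \ref{Linterp} provides $s\in\B$ with $s=g$ on $Z_N$ and $\|s\|_{\B}\le\kappa\|g\|_\infty$. Then
$$\|A_Ng\|_\infty=\|A_Ns\|_\infty\le\kappa M\|g\|_\infty,$$
which is (ii). Since $\B$ is dense in $C(\T)$, (iii) follows from (ii) and (C).
\end{proof}

\section{Proof of Theorem \ref{T3}}
Fix $f_0\in X$ and $\delta>0$. We shall find the required $f$ with $\|f-f_0\|_X<\delta$. We start from $f_0$ plus a small multiple of $u$, and remove this multiple in very small portions, each time restoring the samples read so far by an element of $X$.

\subsection{Construction of $f$}
Put $C_1=1+\Lambda(\kappa+1)\|u\|_\infty$. Choose $\tau_0\in(0,1]$ with $\kappa\tau_0\|u\|_\infty<\delta$, and define
\begin{equation}\label{tau}
\eta_k=\min\Big\{\frac{\tau_k}2,\frac{\omega(\tau_k)}{C_1}\Big\},\qquad\tau_{k+1}=\tau_k-\eta_k\qquad(k\ge0).
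\end{equation}
The sequence $\{\tau_k\}$ is positive and decreasing. Its limit is zero, for otherwise the monotonicity of $\omega$ would keep $\eta_k$ bounded away from zero. In particular $\sum_k\eta_k=\tau_0$.

Set $v_0=f_0$, $N_{-1}=0$ and $F_{-1}=\emptyset$. Suppose that $v_k\in X$, $N_{k-1}$ and $F_{k-1}$ have been defined, and write
$$g_k=v_k+\tau_ku.$$

\noindent Step I: By (iii), choose an integer $N_k>N_{k-1}$ such that
\begin{equation}\label{wait}
\|A_Ng_k-g_k\|_\infty\le\eta_k\quad\text{for all }N\ge N_k.
\end{equation}

\noindent Step II: Form the finite set
$$F_k=F_{k-1}\cup\bigcup_{N<N_k}Z_N(g_k).$$

\noindent Step III: Choose $s_k\in X$ with $s_k=u$ on $F_k$ and $\|s_k\|_X\le\kappa\|u\|_\infty$, and put
$$v_{k+1}=v_k+\eta_ks_k.$$

The sequence $\{v_k\}$ converges in $X$ to
$$f=f_0+\sum_{k\ge0}\eta_ks_k,$$
and $\|f-f_0\|_X\le\kappa\tau_0\|u\|_\infty<\delta$. Since $\tau_k\to0$, we also have $g_k\to f$ uniformly.

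\subsection{Estimate of $A_Nf$}
As $g_{k+1}-g_k=\eta_k(s_k-u)$, we have
\begin{equation}\label{step}
g_{k+1}=g_k\ \text{ on }F_k,\qquad\|g_{k+1}-g_k\|_\infty\le(\kappa+1)\|u\|_\infty\,\eta_k.
\end{equation}
The sets $F_k$ increase, so $f=g_k$ on $F_k$ for every $k$.

Let $N\ge N_0$, and let $k$ be the index with $N_k\le N<N_{k+1}$. Then $Z_N(g_{k+1})\subseteq F_{k+1}$, and (i) gives $A_Nf=A_Ng_{k+1}$. By (ii), \eqref{step}, \eqref{wait} and \eqref{tau},
\begin{align*}
\|A_Nf-g_k\|_\infty&\le\|A_Ng_{k+1}-A_Ng_k\|_\infty+\|A_Ng_k-g_k\|_\infty\\
&\le C_1\eta_k\le\omega(\tau_k).
\end{align*}
This is \eqref{shape} with $t_N=\tau_k$ and $b_N=v_k$. Since $k\to\infty$ as $N\to\infty$, we have $t_N\to0$ and $b_N\to f$ in $X$. The theorem is proved.\qed

\section{Proofs of Theorems \ref{T1} and \ref{T2} and of Corollary \ref{Cor}}
Theorem \ref{T1} is contained in Theorem \ref{T2}. To prove the latter, we apply Theorem \ref{T3} with a function $u$ whose conjugate is unbounded in both directions on every arc.

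\begin{lem}\label{Lnd}
For every closed arc $I$ of positive length and every $M>0$, the set
$$E(I,M)=\big\{v\in C(\T)\colon\tilde v\le M\text{ almost everywhere on }I\big\}$$
is closed and nowhere dense in $C(\T)$.
\end{lem}

\begin{proof}
The set is closed because $H$ is bounded on $L^2(\T)$. Suppose that it contains a ball, whose centre we may take to be a trigonometric polynomial $p$. Let $x_0$ be an interior point of $I$. The polynomials
$$w_n(x)=-\sum_{j=1}^n\frac{\sin j(x-x_0)}j$$
are uniformly bounded, so there is $\varepsilon>0$ such that $p+\varepsilon w_n\in E(I,M)$ for all $n$. By continuity, $\tilde p(x_0)+\varepsilon\tilde w_n(x_0)\le M$. This is impossible, since $\tilde w_n(x_0)=\sum_{j\le n}1/j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $I_1,I_2,\ldots$ be the closed arcs of positive length with endpoints in $2\pi\mathbb Q$, and put
$$E_m=\bigcup_{j\le m}\Big(E(I_j,m^2)\cup\big(-E(I_j,m^2)\big)\Big).$$
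By Lemma \ref{Lnd} and Baire's theorem, some $u\in C(\T)$ lies in none of these increasing closed sets. Thus, with distances taken in the uniform norm,
$$\omega(t)=\frac t2\dist\big(u,E_{\lceil1/t\rceil}\big)$$
is positive and non-decreasing on $(0,1]$.

By Lemmas \ref{Linterp} and \ref{Lstable}, Theorem \ref{T3} applies with $X=\B$. Let $f$ belong to the resulting dense set. For large $N$, write $m=\lceil1/t_N\rceil$. By \eqref{shape},
$$\Big\|\frac{A_Nf-b_N}{t_N}-u\Big\|_\infty<\dist(u,E_m),$$
so $(A_Nf-b_N)/t_N\notin E_m$. Hence, for every $j\le m$ and both choices of sign,
$$\max_{I_j}\big(\pm(H_Nf-\tilde b_N)\big)>t_Nm^2\ge m.$$
As $N\to\infty$, we have $m\to\infty$, while $\|\tilde b_N\|_\infty$ stays bounded. Every arc of positive length contains some $I_j$, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor}]
Let $X_1$ be the closed unit ball of $X$. Its closure in $C(\Omega)$ has empty interior; otherwise the proof of the open mapping theorem would show that the inclusion $X\to C(\Omega)$ is onto. By Baire's theorem, there is $u\in C(\Omega)$ at a positive uniform distance from every multiple of $X_1$. Apply Theorem \ref{T3} with
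$$\omega(t)=\frac t2\dist(u,t^{-2}X_1).$$
For large $N$, \eqref{shape} shows that $(A_Nf-b_N)/t_N\notin t_N^{-2}X_1$. Therefore
$$\|A_Nf\|_X\ge t_N^{-1}-\|b_N\|_X\to\infty.\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{T4}}
Throughout this section the operators $A_N$ are those of Lemma \ref{Lstable}, and $\Lambda$ is the constant in (ii).

\subsection{Upper bound of $\|H_Nf\|_\infty$}
Let $f\in\B$. Under the assumption of (2), $p_N=A_Nf-\sigma_Nf$ is a trigonometric polynomial of degree at most $n=(c+1)N^a$, and $\|p_N\|_\infty\to0$. Bernstein's inequality and Lemma \ref{Llog} with $h=1/n$ give
$$\|\tilde p_N\|_\infty\le\big(1+\log(\pi n)\big)\|p_N\|_\infty=o(\log N).$$
Since $H_Nf=\tilde p_N+\sigma_N\tilde f$, this proves (2).

\subsection{Lower bound of $\|H_Nf\|_\infty$}
We follow the scheme of Section 3, with two changes. The times $N_k$ are now fixed in advance. Also, the single function $u$ is replaced by Lipschitz functions $\varphi_j$ with disjoint supports, which are slowly switched on and off in turn.

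\subsubsection{\textbf{Choice of parameters}}
Fix integers $K\ge8(\Lambda+1)$ and $N_0\ge\max\{c,6\}$, and put
$$L=a(5a+16),\qquad N_k=N_0^{L^k},\qquad m_k=N_k^{a+3},\qquad F_k=\bigcup_{N<N_k}Z_N.$$
By (D), $\#F_k\le m_k$. Let $\chi_k$ be the function given by Lemma \ref{Lpeak} for $F_k$ and $m_k$.

Define $\delta_0=1$ and
$$\delta_j=\max\Big\{\frac{\delta_{j-1}}2,\ \sup_{N\ge N_{jK}}\min\{1,\sqrt{\varepsilon_N}\}\Big\}\qquad(j\ge1).$$
This sequence is non-increasing and tends to zero. Moreover $\delta_{j+1}\ge\delta_j/2$, and so $\delta_j\ge2^{-j}$.

For $j\ge1$, let $n_j=N_{(j-1)K}$ and $x_j=3/n_j$. Let $\varphi_j$ be the function which vanishes outside $[1/n_j,5/n_j]$ and satisfies
$$\varphi_j(x_j\pm y)=\pm\min\{n_j^2y,\ 1,\ 2-n_jy\}\qquad(0\le y\le2/n_j).$$
These functions have pairwise disjoint supports, $\|\varphi_j\|_\infty=1$ and $\Lip(\varphi_j)=n_j^2$. Writing $J_j=J_{x_j,n_j}$, we have
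\begin{equation}\label{Jphi}
J_j(\varphi_j)=2\log n_j,\qquad J_j(\varphi_l)=0\quad(l\ne j).
\end{equation}
We also put $\varphi_0=0$.

\subsubsection{\textbf{Construction of $f$}}
For $k=jK+r$ with $j\ge0$ and $0\le r<K$, set
$$u_k=\Big(1-\frac rK\Big)\delta_j\varphi_j+\frac rK\,\delta_{j+1}\varphi_{j+1},\qquad d_k=u_{k+1}-u_k=\frac{\delta_{j+1}\varphi_{j+1}-\delta_j\varphi_j}K.$$
Since $n_{j+1}=N_{jK}\le N_k$, we have
\begin{equation}\label{dk}
\|d_k\|_\infty\le\delta_j/K,\qquad\Lip(d_k)\le N_k^2.
\end{equation}
Noting that $u_0=0$, define
$$v_k=-\sum_{i<k}d_i\chi_i,\qquad g_k=u_k+v_k=\sum_{i<k}d_i(1-\chi_i).$$

\begin{lem}\label{Lconv}
The sequence $\{v_k\}$ converges in $\B$. Its limit $f$ satisfies $f=g_k$ on $F_k$ for every $k$.
\end{lem}

\begin{proof}
Each $\varphi_l$ with $l\ge1$ occurs in $2K$ of the functions $d_i$, with coefficient $\pm\delta_l/K$, and for $i\ge jK$ only indices $l\ge j$ occur. As the supports are disjoint,
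$$\sum_{i\ge jK}|d_i(x)|\le2\delta_j\qquad(x\in\T).$$
By \eqref{peak} and \eqref{dk}, it follows that
$$\sum_{i\ge jK}|H(d_i\chi_i)(x)|\le14\delta_j+4\sum_{i\ge jK}N_i^{-2}\qquad(x\in\T).$$
Both bounds tend to zero as $j\to\infty$, so $\{v_k\}$ is a Cauchy sequence in $\B$. Since $\|u_k\|_\infty\to0$, the functions $g_k$ converge uniformly to its limit $f$. For $i\ge k$, the difference $g_{i+1}-g_i=d_i(1-\chi_i)$ vanishes on $F_i\supseteq F_k$, which gives the second assertion.
\end{proof}

\begin{lem}\label{Ltrack}
If $k$ is large enough, $N_k\le N<N_{k+1}$ and $j=\lfloor k/K\rfloor$, then
$$\|A_Nf-g_k\|_\infty\le\delta_j/8.$$
\end{lem}

\begin{proof}
By \eqref{dk} and Lemma \ref{Lpeak},
$$\|g_k\|_{\Lip}\le\sum_{i<k}\big(1+N_i^2+2m_i^5\big)\le8m_{k-1}^5=8N_{k-1}^{5a+15}.$$
Since $N^{1/a}\ge N_k^{1/a}=N_{k-1}^{5a+16}$, property (D) yields
$$\|A_Ng_k-g_k\|_\infty\le\frac{8c}{N_{k-1}}\le\frac{\delta_j}K.$$
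The last inequality holds for large $k$ because $\delta_j\ge2^{-k}$ and $N_k$ grows doubly exponentially. Next, $Z_N\subseteq F_{k+1}$, so $A_Nf=A_Ng_{k+1}$ by Lemma \ref{Lconv}. As $\|g_{k+1}-g_k\|_\infty\le\delta_j/K$, we conclude that
$$\|A_Nf-g_k\|_\infty\le(\Lambda+1)\delta_j/K\le\delta_j/8.\qedhere$$
\end{proof}

\subsubsection{\textbf{Conclusion of the proof}}
Let $N$, $k$ and $j\ge1$ be as in Lemma \ref{Ltrack}. For one of the indices $l\in\{j,j+1\}$, the coefficient of $\varphi_l$ in $u_k$ is at least $\delta_l/2\ge\delta_j/4$. We apply $J_l$ to the decomposition
$$A_Nf=u_k+(A_Nf-g_k)+v_k.$$
By \eqref{Jphi}, \eqref{Jtriv} and Lemmas \ref{LJ} and \ref{Ltrack},
$$24\|A_Nf\|_{\B}\ge J_l(A_Nf)\ge\frac{\delta_j}2\log n_l-\frac{\delta_j}4\log n_l-24\|v_k\|_{\B}.$$
Since $n_l\ge N_{(j-1)K}$ and $N<N_{(j+1)K}$, we have $\log n_l\ge L^{-2K}\log N$. The norms $\|v_k\|_{\B}$ and $\|A_Nf\|_\infty$ are bounded, and therefore
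$$\|H_Nf\|_\infty\ge\frac{\delta_j\log N}{96L^{2K}}-O(1).$$
Here $\delta_j\log N\ge2^{-j}L^{jK}\log N_0\to\infty$, and $\delta_j\ge\sqrt{\varepsilon_N}$ for large $N$. Consequently, for all large $N$,
$$\|H_Nf\|_\infty\ge\frac{\sqrt{\varepsilon_N}\,\log N}{192L^{2K}}\ge\varepsilon_N\log N.$$
This proves (1).\qed

\section{Proof of Theorem \ref{T5}}
Let $Y_k=\{2\pi j2^{-k}\colon0\le j<2^k\}$, and let $P_kf$ be the piecewise linear interpolant of $f$ on $Y_k$. Then $P_kf\to f$ uniformly for every $f\in C(\T)$. If $k\ge1$ and $v$ lies in the range of $P_k$, then $\Lip(v)\le2^k\|v\|_\infty$, so Lemma \ref{Llog} with $h=2^{-k}$ gives
\begin{equation}\label{spline}
\|v\|_{\B}\le3k\|v\|_\infty.
\end{equation}

We say that a level $k\ge2$ is \emph{active} for $f$ if
$$\|P_kf-P_{k-1}f\|_\infty>k^{-3}.$$
If only finitely many levels are active, then $\sum_k\|P_kf-P_{k-1}f\|_{\B}<\infty$ by \eqref{spline}, and thus
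\begin{equation}\label{inactive}
\|P_kf-f\|_{\B}\to0.
\end{equation}
This is the case for every H\"older continuous $f$, since $\|P_kf-P_{k-1}f\|_\infty$ then decays exponentially.

Let $W_k\subset\B$ be the finite-dimensional space spanned by the ranges of $P_k$ and $\sigma_{8^k}$. Fix a finite $2^{-k}$-net $Q_k$, in the norm of $\B$, of the ball $\{w\in W_k\colon\|w\|_{\B}\le k^5\}$. We take $Q_k$ inside this ball and with $0\in Q_k$.

In each case below we define, for every $k\ge2$, a finite family of maps $\B\to\B$ which depend only on the samples on $Y_k$. Listing these families one after another gives a sequence $\{A_N\}$, and we put $H_N=HA_N$. Property (A) then holds by construction.

\subsection{The linear method}
For $y\in Y_k$, let $\ell_{k,y}(f)=(P_kf-P_{k-1}f)(y)$. The family at level $k$ consists of the operators
$$A_{k,y,q}f=P_kf+\ell_{k,y}(f)\,q\qquad(y\in Y_k,\ q\in Q_k).$$
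If $f$ is H\"older continuous, then
$$\|\ell_{k,y}(f)\,q\|_{\B}\le k^5\|P_kf-P_{k-1}f\|_\infty\to0$$
uniformly in $y$ and $q$. Together with \eqref{inactive}, this gives (B).

Let $f\in\B$. If finitely many levels are active, \eqref{good} follows from \eqref{inactive} by taking $q=0$. Otherwise, let $k$ be a large active level. The norm of $P_kf-P_{k-1}f$ is attained on $Y_k$, so $|\ell_{k,y}(f)|>k^{-3}$ for some $y\in Y_k$. By \eqref{spline}, the function
$$w=\frac{\sigma_{8^k}f-P_kf}{\ell_{k,y}(f)}\in W_k$$
satisfies $\|w\|_{\B}\le k^3(1+3k)\|f\|_{\B}\le k^5$. Choosing $q\in Q_k$ with $\|q-w\|_{\B}\le2^{-k}$, we obtain
$$\|A_{k,y,q}f-\sigma_{8^k}f\|_{\B}\le2^{1-k}\|f\|_\infty.$$
Since $\sigma_{8^k}f\to f$ in $\B$, this proves \eqref{good}.

\subsection{The nonlinear method}
For $f\in\B$ and $m\ge1$, we define the \emph{$m$-marked} levels recursively. The first one is the least active level $k\ge m$, if there is any. If $k$ is $m$-marked, the next one is the least active level $k'>k$ such that
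$$\|P_{k'}f-P_kf\|_\infty>2^{-m},$$
if there is any. As $\{P_kf\}$ is a Cauchy sequence in $C(\T)$, there are only finitely many $m$-marked levels for each $m$.

Put $r_k(f)=2^{-m}$, where $m$ is the least integer for which $k$ is $m$-marked, and $r_k(f)=0$ if there is no such integer. Then $r_k(f)\to0$. Since the grids are nested, $r_k(f)$ depends only on the samples of $f$ on $Y_k$. The family at level $k$ consists of the maps
$$A_{k,q}f=\left\{\begin{array}{ll}
q,&\ \text{if }\|q-P_kf\|_\infty<4r_k(f);\\
P_kf,&\ \text{otherwise},
\end{array}\right.\qquad(q\in Q_k).$$
Property (C) holds because
$$\|A_{k,q}f-f\|_\infty\le4r_k(f)+\|P_kf-f\|_\infty\to0.$$
If finitely many levels are active, then $A_{k,q}f=P_kf$ for all large $k$. By \eqref{inactive}, this gives (B), and also \eqref{good} for such $f$.

Suppose finally that infinitely many levels are active. Let $m$ be large, and let $k\ge m$ be the last $m$-marked level. Then $r_k(f)\ge2^{-m}$. Every active level $k'>k$ satisfies $\|P_{k'}f-P_kf\|_\infty\le2^{-m}$, and letting $k'\to\infty$ we get
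$$\|f-P_kf\|_\infty\le2^{-m}.$$
The standard estimate $\|\sigma_nv-v\|_\infty=O\big(\Lip(v)\,n^{-1}\log n\big)$ and the bound $\Lip(P_kf)\le2^k\|f\|_\infty$ show that $\|\sigma_{8^k}P_kf-P_kf\|_\infty\le2^{-k}$ when $m$ is large. Hence
$$\|\sigma_{8^k}f-P_kf\|_\infty\le2\cdot2^{-m}.$$
Since $\|\sigma_{8^k}f\|_{\B}\le\|f\|_{\B}\le k^5$, there is $q\in Q_k$ with $\|q-\sigma_{8^k}f\|_{\B}\le2^{-k}$. It satisfies
$$\|q-P_kf\|_\infty\le3\cdot2^{-m}<4r_k(f),$$
so that $A_{k,q}f=q$. Therefore
$$\|A_{k,q}f-f\|_{\B}\le2^{-k}+\|\sigma_{8^k}f-f\|_{\B},$$
and the right-hand side tends to zero as $m\to\infty$. This proves \eqref{good}, and with it Theorem \ref{T5}.\qed

\end{document}
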